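\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ai}{\mathrm{a}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}

\title[Rank-loci and abelian subgroups of $p$-groups]{Rank-loci of commutator matrices and abelian subgroups of finite $p$-groups}
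\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct, for every prime $p$, finite $p$-groups of class two whose irreducible characters have degree at most $p^e$ and which have no abelian subgroup of index at most $p^{2e}$. This disproves the $p^{2e}$ conjecture of Isaacs and Passman. The best exponent that can replace $2$ lies between $2+2/(p^3-1)$ and $2+2/(p-1)$.

The examples come from a method for producing commutator matrices all of whose rational points lie in rank-loci far below the generic one. The same method shows that, for groups with central elementary abelian derived subgroup, the best exponent does not change when the largest character degree is replaced by the geometric mean of the degrees under Plancherel measure.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group. This paper compares two measures of how far $G$ is from being abelian:
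\[
b(G)=\max\{\chi(1)\mid \chi\in\Irr(G)\},\qquad
\ai(G)=\min\{|G:A|\mid A\le G\text{ abelian}\}.
\]
Frobenius reciprocity gives $b(G)\le \ai(G)$. We study bounds in the opposite direction when $G$ is a $p$-group.

\begin{defn}
Let $p$ be a prime and $e\ge1$ an integer. Define $f_p(e)$ as the least integer $f$ such that $\ai(G)\le p^f$ for all finite $p$-groups $G$ with $b(G)\le p^e$. The \emph{optimal exponent} for $p$ is
\[
\kappa_p=\sup_{e\ge1} f_p(e)/e.
\]
\end{defn}

Thus $\kappa_p$ is the least $\kappa$ such that $\ai(G)\le b(G)^\kappa$ for all finite $p$-groups. Isaacs and Passman \cite{IP} proved in 1965 that $\kappa_p\le4$. Their $p^{2e}$ conjecture is the assertion that $\kappa_p=2$.

\subsection{Main results}

Let $\cN_p$ be the class of finite $p$-groups whose derived subgroup is central and elementary abelian.

\subsubsection{Counterexamples}
Our first result is that the conjecture fails for every prime, and that it fails by a positive power of $b(G)$.

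\begin{main}\label{A}
Let $p$ be a prime.
\begin{enumerate}
\item There is a constant $C=C(p)$ such that, for every $e\ge1$, some $G\in\cN_p$ satisfies
\[
b(G)\le p^e\qquad\text{and}\qquad \log_p\ai(G)\ge \frac{2p^3}{p^3-1}\,e-Ce^{4/5}.
\]
\item There is $G\in\cN_p$ with $\ai(G)>b(G)^2$ and $\log_p b(G)<p^3\lceil 60p^3\ln p\rceil^2$.
\end{enumerate}
If $p$ is odd, these groups may be taken to have exponent $p$.
\end{main}

For instance, there are $2$-groups of class two with $\ai(G)>b(G)^\kappa$ for any given $\kappa<16/7$.

\subsubsection{The mean character degree}
The \emph{Plancherel measure} on $\Irr(G)$ gives $\chi$ the mass $\chi(1)^2/|G|$. The geometric mean of the degrees for this measure is
\[
\bar b(G)=\prod_{\chi\in\Irr(G)}\chi(1)^{\chi(1)^2/|G|}\le b(G).
\]
An upper bound for $\ai(G)$ in terms of $\bar b(G)$ looks stronger than the same bound in terms of $b(G)$. For power bounds on $\cN_p$ the two are equivalent.

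\begin{main}\label{B}
With $G$ ranging over the non-abelian groups in $\cN_p$,
\[
\sup_G\frac{\log\ai(G)}{\log b(G)}=\sup_G\frac{\log\ai(G)}{\log \bar b(G)}.
\]
\end{main}

\subsubsection{Arbitrary $p$-groups}
The next result limits how badly the conjecture can fail.

\begin{main}\label{C}
Every finite $p$-group $G$ has an abelian subgroup of index $p^{2F}$, where $F$ is an integer with $p^F\le \bar b(G)^{p/(p-1)}$.
\end{main}

\begin{maincor}\label{D}
For every prime $p$,
\[
2+\frac{2}{p^3-1}\le\kappa_p\le 2+\frac{2}{p-1}.
\]
Moreover $f_p(e)=2e$ for $e\le p-2$, whereas $f_p(e)>2e$ for all sufficiently large $e$.
\end{maincor}

Theorems \ref{A} and \ref{B} are the main contribution. Theorem \ref{C} is obtained by averaging in the induction of Isaacs and Passman, and we do not claim that its consequences for $b(G)$ are new. We do not determine the exact value of $\kappa_p$.

\subsection{Background and motivation}

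The bound $\ai(G)\le b(G)^4$ of \cite{IP} is also presented in \cite[Theorem 12.26]{Is}. Gluck \cite{Gl} extended it, with a larger exponent, to all finite groups. See \cite{HY} for more recent work relating $b(G)$ to abelian and nilpotent subgroups.

No exponent below $2$ is possible. Indeed, Section \ref{sec:A} describes a group of order $p^6$ with $b(G)=p$ and $\ai(G)=p^2$. The conjecture says that such examples are extremal.

\begin{conj}[Isaacs and Passman]
A finite $p$-group with $b(G)=p^e$ has an abelian subgroup of index at most $p^{2e}$.
\end{conj}

The analogous statement for Lie algebras over an infinite field is true. The stabilizer of a generic linear functional is abelian, and its codimension is the dimension of a generic coadjoint orbit. This is a theorem of Duflo and Vergne \cite{DV}, and the underlying linear algebra goes back to Flanders \cite{Fl}. Under the orbit method, orbits of dimension $2e$ correspond to characters of degree $p^e$, which explains the exponent $2$.

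Groups with only small abelian subgroups were constructed by Ol'shanskii \cite{Ol}; see also Buhler, Gupta and Harris \cite{BGH}. They come from generic alternating forms. Such forms have almost full rank, so these groups also have very large characters. To our knowledge, no $p$-group with $\ai(G)>b(G)^2$ was known before.

\subsection{Techniques and main technical result}

\subsubsection{Commutator matrices}
An \emph{alternating map} is a bilinear map $B\colon V\times V\to W$ of finite-dimensional $\F_p$-spaces with $B(v,v)=0$ for all $v$. For a subspace $U\le V$, the \emph{derived space} $[U,U]$ is the span of $B(U,U)$. We call $U$ \emph{isotropic} if $[U,U]=0$. For $\omega\in W^*$, let $B_\omega=\omega\circ B$, and let $\Rad(\omega)\le V$ be the radical of this form.

Given a basis $v_1,\dots,v_n$ of $V$, the \emph{commutator matrix} of $B$ is
\[
\cR(Y)=\bigl(Y(B(v_r,v_s))\bigr)_{r,s},
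\]
a matrix of linear forms in $Y\in W^*$. Its \emph{rank-loci} are the subvarieties of the affine space $W^*$ on which its rank is constant. Its \emph{generic rank} is its rank over the field of rational functions.

\begin{defn}
Let $\iota(B)$ be the least codimension of an isotropic subspace of $V$. Set
\[
\rho(B)=\max_{\omega\in W^*}\rk B_\omega,\qquad
\bar\rho(B)=\frac1{|W^*|}\sum_{\omega\in W^*}\rk B_\omega .
\]
\end{defn}

If $B$ is the commutator map of $G\in\cN_p$, then $\iota(B)$, $\rho(B)$ and $\bar\rho(B)$ are the logarithms to base $p$ of $\ai(G)$, $b(G)^2$ and $\bar b(G)^2$. So we have to find $B$ with $\iota(B)>\rho(B)$.

\subsubsection{Radicals and lifts}
Section \ref{sec:loci} uses an idea of Zordan \cite[Proposition 2.3 and Lemma 3.7]{Zo}, who used it to compute representation zeta functions. Near a point $\omega$, a commutator matrix is governed by the commutator matrix of $\Rad(\omega)$. In particular, the derived space of $\Rad(\omega)$ is the image of the Jacobian of the rank-locus through $\omega$. We reprove the part that we need.

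This identifies the obstruction to the radical being isotropic, and it implies that $\iota(B)$ is at most the generic rank (Corollary \ref{cor:generic}). A counterexample therefore needs two properties. The lower rank-loci must contain all rational points, and yet $\iota(B)$ must stay close to the generic rank.

We obtain the first property by prescribing the radicals. We take $N$ copies of a fixed map and feed them linear functions of a small common set of parameters. If these functions are random, then at every non-zero rational point the $N$ copies see almost the average rank. This is the Gilbert--Varshamov argument from coding theory.

The difficulty is that identifying parameters might create large isotropic subspaces. To exclude this we lift along a filtration one layer at a time, and let the derived space of each layer control the lifts, a step that resembles Zordan's counting of lifts. This reduces the problem to tuples of few vectors, where a counting argument like Ol'shanskii's applies. The outcome is our main technical result.

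\begin{main}\label{E}
Let $B\colon V\times V\to W$ be an alternating map with $V\ne0$. There is a constant $C$, depending only on $p$ and $\dim V$, with the following property. For every $N\ge1$ there is an alternating map $\widetilde B$ on $V^N$ such that
\[
\rho(\widetilde B)\le N\bar\rho(B)+CN^{4/5}
\qquad\text{and}\qquad
\iota(\widetilde B)\ge N\iota(B)-CN^{4/5}.
\]
\end{main}

\subsection{Organization of the paper}

Part 1 is linear algebra. Section \ref{sec:loci} treats rank-loci and Section \ref{sec:lift} proves Theorem \ref{E}. Part 2 passes to groups of class two and proves Theorems \ref{A} and \ref{B}. Part 3 proves Theorem \ref{C} and Corollary \ref{D}.

\subsection{Notation}

We fix a prime $p$ and a primitive $p$-th root of unity $\zeta\in\C$. An alternating bicharacter of an elementary abelian $p$-group is identified with an alternating $\F_p$-valued form by means of $\zeta$. The table lists the remaining conventions.

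\begin{center}
\begin{tabular}{ll}
\toprule
Symbol & Meaning\\
\midrule
$W^*$ & dual space of $W$\\
$x_i$ & $i$-th component of $x\in V^N$\\
$G'$, $Z(G)$ & derived subgroup and centre of $G$\\
$[x,y]$ & $x^{-1}y^{-1}xy$, for elements of a group\\
$\Irr(G\mid\theta)$ & irreducible characters of $G$ lying over $\theta$\\
$Z(\chi)$ & elements acting as scalars in a representation affording $\chi$\\
\bottomrule
\end{tabular}
\end{center}

\part{Commutator matrices}

\section{Rank-loci}\label{sec:loci}

Fix an alternating map $B\colon V\times V\to W$. We keep the notation $\Rad$ and $[\,\cdot\,,\cdot\,]$ after extending scalars. The following is \cite[Proposition 2.3]{Zo}, stated for alternating maps.

\begin{prop}\label{prop:jac}
Let $K$ be a field containing $\F_p$. Let $y\in W^*\otimes K$, put $2\mu=\rk\cR(y)$, and put $R=\Rad(y)$. Near $y$, the locus $\rk\cR\le2\mu$ is cut out by functions whose differentials at $y$ span $[R,R]\le W\otimes K$.
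\end{prop}

\begin{proof}
Choose a basis of $V\otimes K$ whose last $\dim V-2\mu$ vectors span $R$. In this basis
\[
\cR(Y)=\begin{pmatrix}M(Y)&P(Y)\\-P(Y)^{\mathrm t}&Q(Y)\end{pmatrix},
\]
where $M(y)$ is invertible, $P(y)=0$ and $Q(y)=0$. Wherever $M$ is invertible,
\[
\rk\cR=2\mu+\rk S,\qquad S=Q+P^{\mathrm t}M^{-1}P .
\]
So the entries of $S$ cut out the locus. The term $P^{\mathrm t}M^{-1}P$ vanishes to second order at $y$. Hence the differential of $S$ at $y$ is $Q$, the commutator matrix of $R$. The entries of $Q$ span $[R,R]$.
\end{proof}

\begin{cor}\label{cor:generic}
The number $\iota(B)$ is at most the generic rank of $\cR$. In particular, $\iota(B)\le\rho(B)$ whenever the open rank-locus has an $\F_p$-point.
\end{cor}

\begin{proof}
The field $K=\F_p((\tau))$ is infinite, so the generic rank $2\mu$ is attained at some $y\in W^*\otimes K$. The functions in Proposition \ref{prop:jac} then vanish identically, and $R=\Rad(y)$ is isotropic.

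Let $\Lambda=V\otimes\F_p[[\tau]]$. The quotient $\Lambda/(R\cap\Lambda)$ is torsion-free, so $R\cap\Lambda$ is a direct summand of $\Lambda$ of rank $\dim V-2\mu$. Its reduction modulo $\tau$ is an isotropic subspace of $V$ of codimension $2\mu$.
\end{proof}

Along a line, the rank cannot drop by much at all rational points at once.

\begin{lem}\label{lem:pencil}
Let $\beta$ and $\nu$ be alternating forms on an $\F_p$-space $U$. Then
\[
\sum_{t\in\F_p}\rk(\beta+t\nu)\ge(p-1)\rk\nu .
\]
\end{lem}

\begin{proof}
Restricting to a complement of the radical of $\nu$ preserves $\rk\nu$ and increases no other rank. So we may assume that $\nu$ is non-degenerate. Then $\beta(u,v)=\nu(Xu,v)$ for an endomorphism $X$ of $U$, and the radical of $\beta+t\nu$ is $\ker(X+t)$. These $p$ kernels are independent, so their dimensions sum to at most $\dim U=\rk\nu$.
\end{proof}

\section{Lifting along the layers of a subspace}\label{sec:lift}

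Fix an alternating map $B\colon V\times V\to W$ with $n=\dim V\ge1$, and integers $N\ge1$ and $k\ge2$. Define
\[
B^N\colon V^N\times V^N\to W^N,\qquad B^N(x,y)=\bigl(B(x_i,y_i)\bigr)_{i=1}^N .
\]

\subsection{Free tuples}

\begin{defn}
A tuple $(x^1,\dots,x^k)$ of elements of $V^N$ is \emph{free} if the $\binom k2$ vectors $B^N(x^r,x^s)$, for $r<s$, are linearly independent.
\end{defn}

\begin{defn}
For a subspace $A\le V^N$ and $1\le i\le N+1$, set
\[
A_i=\{x\in A\mid x_1=\dots=x_{i-1}=0\}.
\]
For $i\le N$, the $i$-th \emph{layer} of $A$ is the subspace $U_i=\{x_i\mid x\in A_i\}$ of $V$.
\end{defn}

Since $U_i\cong A_i/A_{i+1}$, we have
\begin{equation}\label{eq:codim}
\codim_{V^N}A=\sum_{i=1}^N\codim_V U_i .
\end{equation}
The next lemma shows that each layer with non-zero derived space can be used to remove one linear relation among the commutators of a tuple.

\begin{lem}\label{lem:lift}
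If $[U_i,U_i]\ne0$ for at least $\binom k2$ values of $i$, then $A$ contains a free $k$-tuple.
\end{lem}

\begin{proof}
For $\mathbf x=(x^1,\dots,x^k)\in A^k$ and $c=(c_{rs})_{r<s}\in\F_p^{\binom k2}$, put
\[
Q_i(\mathbf x,c)=\sum_{r<s}c_{rs}B(x^r_i,x^s_i),\qquad
\cK_i(\mathbf x)=\{c\mid Q_j(\mathbf x,c)=0\text{ for all }j\le i\}.
\]
The subspaces $\cK_i(\mathbf x)$ decrease with $i$, and $\cK_i(\mathbf x)$ depends only on the first $i$ components of $x^1,\dots,x^k$. The tuple $\mathbf x$ is free exactly when $\cK_N(\mathbf x)=0$.

Let $m_i$ be the number of $j\le i$ with $[U_j,U_j]\neq0$. We prove by induction on $i$ that some $\mathbf x\in A^k$ satisfies
\[
\dim\cK_i(\mathbf x)\le\max\Bigl\{0,\binom k2-m_i\Bigr\}.
\]
For $i=0$ any tuple will do. Suppose that $\mathbf x$ works for $i-1$. If $[U_i,U_i]=0$ or $\cK_{i-1}(\mathbf x)=0$, then it also works for $i$.

Otherwise choose a non-zero $c\in\cK_{i-1}(\mathbf x)$ and a pair $r<s$ with $c_{rs}\ne0$. Choose also $u,v\in A_i$ with $B(u_i,v_i)\ne0$. For $t,t'\in\{0,1\}$, let $\mathbf x(t,t')$ be obtained from $\mathbf x$ by replacing $x^r$ with $x^r+tu$ and $x^s$ with $x^s+t'v$. These four tuples have the same first $i-1$ components, and hence the same space $\cK_{i-1}$. By bilinearity,
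\[
\sum_{t,t'\in\{0,1\}}(-1)^{t+t'}Q_i(\mathbf x(t,t'),c)=c_{rs}B(u_i,v_i)\ne0 .
\]
So $Q_i(\mathbf x(t,t'),c)\neq0$ for one of the four tuples. For this tuple $\cK_i$ is a proper subspace of $\cK_{i-1}$. This completes the induction, and the case $i=N$ is the lemma.
\end{proof}

\begin{cor}\label{cor:nofree}
A subspace of $V^N$ containing no free $k$-tuple has codimension at least $\bigl(N-\binom k2+1\bigr)\iota(B)$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:lift}, at least $N-\binom k2+1$ of its layers are isotropic. Each of these has codimension at least $\iota(B)$ in $V$. Now apply \eqref{eq:codim}.
\end{proof}

\subsection{Random projections}

Let $D\ge1$. Choose a linear map $\Phi\colon W^N\to\F_p^D$ uniformly at random, and put
\[
B^\Phi=\Phi\circ B^N\colon V^N\times V^N\to\F_p^D .
\]
Write $\Phi(w_1,\dots,w_N)=\sum_i\Phi_i(w_i)$. The linear maps $\Phi_i\colon W\to\F_p^D$ are independent and uniformly distributed.

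\begin{prop}\label{prop:iso}
Suppose that $D(k-1)\ge2nN+2$. Then, with probability at least $3/4$,
\[
\iota(B^\Phi)\ge\Bigl(N-\binom k2+1\Bigr)\iota(B).
\]
\end{prop}

\begin{proof}
A free $k$-tuple spans an isotropic subspace for $B^\Phi$ exactly when $\Phi$ kills $\binom k2$ given linearly independent vectors. This has probability $p^{-D\binom k2}$. There are at most $p^{nNk}$ free tuples, and the hypothesis gives
\[
D\binom k2\ge nNk+k .
\]
So the probability that some free tuple spans an isotropic subspace is at most $p^{-k}\le1/4$. Outside this event, no subspace isotropic for $B^\Phi$ contains a free tuple, and Corollary \ref{cor:nofree} applies to all such subspaces.
\end{proof}

\begin{lem}\label{lem:rank}
Fix a non-zero $\eta\in(\F_p^D)^*$. The functionals $\omega_i=\eta\circ\Phi_i$ are independent and uniformly distributed in $W^*$, and
\[
\Rad(\eta)=\bigoplus_{i=1}^N\Rad(\omega_i),\qquad
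\rk B^\Phi_\eta=\sum_{i=1}^N\rk B_{\omega_i}.
\]
\end{lem}

\begin{proof}
Composition with $\eta$ is a surjective linear map from $\operatorname{Hom}(W,\F_p^D)$ to $W^*$, which gives the first claim. The form $B^\Phi_\eta$ is the orthogonal direct sum of the forms $B_{\omega_i}$, which gives the rest.
\end{proof}

\subsection{Proof of Theorem \ref{E}}

Take
\[
k=\lceil N^{2/5}\rceil+1,\qquad D=\Bigl\lceil\frac{2nN+2}{k-1}\Bigr\rceil .
\]
Then $\binom k2=O(N^{4/5})$ and $D=O(N^{3/5})$, where all implied constants depend only on $p$ and $n$. By Proposition \ref{prop:iso}, with probability at least $3/4$ we have $\iota(B^\Phi)\ge N\iota(B)-O(N^{4/5})$.

Fix $\eta\ne0$. By Lemma \ref{lem:rank}, $\rk B^\Phi_\eta$ is a sum of $N$ independent random variables with values in $[0,n]$ and mean $\bar\rho(B)$. Hoeffding's inequality \cite[Theorem 2]{Ho} gives, for $\sigma>0$,
\[
\Pr\bigl(\rk B^\Phi_\eta\ge N\bar\rho(B)+\sigma\bigr)\le\exp\Bigl(-\frac{2\sigma^2}{n^2N}\Bigr).
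\]
Take $\sigma=n\sqrt{N(D\ln p+1)/2}$, which is $O(N^{4/5})$. The right-hand side becomes $p^{-D}\exp(-1)$. There are fewer than $p^D$ choices of $\eta\neq0$, and $\eta=0$ gives rank $0$. So $\rho(B^\Phi)\le N\bar\rho(B)+\sigma$ with probability at least $1-\exp(-1)$.

Since $1/4+\exp(-1)<1$, some $\Phi$ satisfies both estimates. We take $\widetilde B=B^\Phi$. \qed

\part{Groups of class two}

\section{From alternating maps to groups}

This section recalls the standard dictionary between groups and alternating maps. See \cite{OV} for its extension to groups of class less than $p$.

\begin{lem}\label{lem:dict}
Let $G$ be a finite $p$-group with subgroups $G'\le W\le Z\le Z(G)$ such that $W$ and $V=G/Z$ are elementary abelian. Let $B\colon V\times V\to W$ be the alternating map $B(xZ,yZ)=[x,y]$. Then
\[
\ai(G)=p^{\iota(B)},\qquad b(G)^2=p^{\rho(B)},\qquad \bar b(G)^2=p^{\bar\rho(B)} .
\]
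\end{lem}

\begin{proof}
If $A$ is abelian, then so is $AZ$. A subgroup containing $Z$ is abelian exactly when its image in $V$ is isotropic. This proves the first equality.

Each $\chi\in\Irr(G)$ lies over a unique character $w\mapsto\zeta^{\omega(w)}$ of $W$, with $\omega\in W^*$. An element $x$ belongs to $Z(\chi)$ exactly when $[x,G]\le\ker\chi$, that is, when $xZ\in\Rad(\omega)$. Since $G/Z(\chi)$ is abelian, \cite[Theorem 2.31]{Is} gives
\[
\chi(1)^2=|G:Z(\chi)|=p^{\rk B_\omega}.
\]
The squares of the degrees of the characters over a given $\omega$ sum to $|G:W|$. So every $\omega$ occurs, and under Plancherel measure $\omega$ is uniformly distributed. The other two equalities follow.
\end{proof}

The lemma applies to every $G\in\cN_p$, with $W=G'$ and $Z=Z(G)$, because $[x^p,y]=[x,y]^p=1$ in such a group. Conversely, every alternating map occurs.

\begin{lem}\label{lem:group}
Every alternating map $B\colon V\times V\to W$ arises as in Lemma \ref{lem:dict} from a group $G_B\in\cN_p$. If $p$ is odd, we may arrange that $x^p=1$ for all $x\in G_B$.
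\end{lem}

\begin{proof}
Choose a bilinear map $\beta\colon V\times V\to W$ with $B(u,v)=\beta(u,v)-\beta(v,u)$. For odd $p$ take $\beta=B/2$. For $p=2$ take the upper triangular part of $B$ in some basis. Let $G_B$ be the set $V\times W$ with the product
\[
(u,w)(u',w')=(u+u',\,w+w'+\beta(u,u')).
\]
This is a group. The subgroup $Z=0\times W$ is central with quotient $V$, and the commutator of $(u,w)$ and $(u',w')$ is $(0,B(u,u'))$. For odd $p$ we have $\beta(u,u)=0$, so $(u,w)^p=(pu,pw)=(0,0)$.
\end{proof}

\section{Proofs of Theorems \ref{A} and \ref{B}}\label{sec:A}

\subsection{The building block}

Let $V=\F_p^3$, let $W=\bigwedge^2V$, and let $T(u,v)=u\wedge v$. In suitable bases the commutator matrix of $T$ is
\[
\begin{pmatrix}0&Y_3&-Y_2\\-Y_3&0&Y_1\\Y_2&-Y_1&0\end{pmatrix}.
\]
It has rank $2$ away from the origin and rank $0$ at the origin. Independent vectors have non-zero wedge product, so isotropic subspaces have dimension at most $1$. Hence
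\begin{equation}\label{eq:T}
\iota(T)=2,\qquad\rho(T)=2,\qquad\bar\rho(T)=2(1-p^{-3}).
\end{equation}
The group $G_T$ has order $p^6$, with $b(G_T)=p$ and $\ai(G_T)=p^2$. What matters for us is that $T$ attains the bound of Corollary \ref{cor:generic}, while its mean rank is strictly below its generic rank.

\subsection{Proof of Theorem \ref{A}}

(1) Put $\delta=1-p^{-3}$. By Theorem \ref{E} and \eqref{eq:T}, there is a constant $C_1=C_1(p)>0$ with the following property. For every $N\geq1$ there is an alternating map $\widetilde T$ with
\[
\rho(\widetilde T)\le2\delta N+C_1N^{4/5},\qquad\iota(\widetilde T)\ge2N-C_1N^{4/5}.
\]
Given $e$, let $N=\lfloor(e-C_1(2e)^{4/5})/\delta\rfloor$. For large $e$ we have $1\le N\le2e$. It follows that
\[
\rho(\widetilde T)\le2e,\qquad\iota(\widetilde T)\ge2e/\delta-O(e^{4/5}).
\]
By Lemmas \ref{lem:dict} and \ref{lem:group}, the group $G_{\widetilde T}$ has the required properties. For the finitely many remaining $e$, take a cyclic group of order $p$ and enlarge $C$.

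(2) Apply the construction of Section \ref{sec:lift} to $T$ with
\[
k=\lceil60p^3\ln p\rceil,\qquad N=p^3k^2,\qquad D=7p^3k .
\]
Here $n=3$, and $D(k-1)-6N=p^3k(k-7)\ge2$. By Proposition \ref{prop:iso}, with probability at least $3/4$,
\begin{equation}\label{eq:lower}
\iota(T^\Phi)\ge2N-k(k-1)+2>2N-k^2 .
\end{equation}

For $\eta\ne0$, let $z_\eta$ be the number of $i$ with $\eta\circ\Phi_i=0$. By Lemma \ref{lem:rank}, we have $\rk T^\Phi_\eta=2(N-z_\eta)$, and $z_\eta$ is binomially distributed with mean $N/p^3=k^2$. By Chernoff's bound \cite[Theorem 4.5]{MU}, a binomial variable with mean $m$ is at most $m/2$ with probability at most $\exp(-m/8)$. So the probability that $z_\eta\le k^2/2$ for some $\eta\ne0$ is at most
\[
\exp\bigl(7p^3k\ln p-k^2/8\bigr)\le\exp\bigl(-\tfrac12p^3k\ln p\bigr)<\tfrac12 .
\]
Hence some $\Phi$ satisfies both \eqref{eq:lower} and $\rho(T^\Phi)<2N-k^2$. The corresponding group has $\ai(G)>b(G)^2$ and $\log_pb(G)<N$. \qed

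\begin{rem}
In the example from (2), the radical at every rational point contains more than $k^2/2$ of the $N$ summands $V$. By \eqref{eq:lower} and Corollary \ref{cor:generic}, the generic rank exceeds $2N-k^2$. So the open rank-locus has no rational point, as it must in any counterexample.
\end{rem}

\subsection{Proof of Theorem \ref{B}}

A non-abelian group satisfies $1<\bar b(G)\le b(G)$. So the left-hand supremum is at most the right-hand one.

Conversely, let $G\in\cN_p$ be non-abelian, with commutator map $B$. Then $\iota(B)$ and $\bar\rho(B)$ are positive. Theorem \ref{E} and Lemma \ref{lem:group} give groups $G_N\in\cN_p$, non-abelian for large $N$, such that
\[
\frac{\log\ai(G_N)}{\log b(G_N)}\ge\frac{2\bigl(N\iota(B)-CN^{4/5}\bigr)}{N\bar\rho(B)+CN^{4/5}}
\]
for all large $N$. The right-hand side tends to $2\iota(B)/\bar\rho(B)$. By Lemma \ref{lem:dict}, this limit is $\log\ai(G)/\log\bar b(G)$. \qed

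\part{Arbitrary $p$-groups}

\section{Proofs of Theorem \ref{C} and Corollary \ref{D}}

We use the following facts from Clifford theory; see \cite[Chapter 11]{Is}. Let $Z$ be a normal subgroup of a finite group $H$, with $U=H/Z$ elementary abelian of $p$-power order. Let $\theta\in\Irr(Z)$ be $H$-invariant. A representation affording $\theta$ extends to a projective representation of $H$ whose factor set $\gamma$ is defined on $U$. Let $\beta_\theta$ be the alternating form on $U$ given by $\gamma(x,y)/\gamma(y,x)$.

\begin{enumerate}
\item[(a)] Every $\psi\in\Irr(H\mid\theta)$ has degree $\theta(1)\,p^{(\rk\beta_\theta)/2}$.
\item[(b)] If $\lambda$ is an $H$-invariant linear character of $Z$, then $\beta_{\theta\lambda}=\beta_\theta+\beta_\lambda$. The form $\beta_\lambda$ is given by $\lambda([x,y])^{-1}$.
\end{enumerate}

For (a), the ratio $\psi(1)/\theta(1)$ is the degree of an irreducible projective representation of $U$ with factor set $\gamma^{-1}$. In that representation the radical of $\beta_\theta$ acts by scalars and all other elements have trace zero, so orthogonality gives the degree. For (b), take the tensor product of projective extensions of $\theta$ and $\lambda$, and use $xy=yx[x,y]$.

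Write $h(G)=\log_p\bar b(G)$. This is the mean of $\log_p\chi(1)$ under Plancherel measure.

\begin{prop}\label{prop:step}
Every non-abelian finite $p$-group $G$ has a normal subgroup $Z$ of index $p^{2f}$, for some $f\ge1$, such that
\[
h(G)\ge h(Z)+(1-1/p)f .
\]
\end{prop}

\begin{proof}
Choose a normal subgroup $K$ of $G$ that has index $p$ in $G'$. Let $Z/K$ be the centre of $G/K$. Since $G'/K$ has order $p$, it is central in $G/K$, and $V=G/Z$ is elementary abelian.

Choose a linear character $\lambda$ of $Z/K$ that is non-trivial on $G'/K$. It is $G$-invariant, and $\lambda([x,y])^{-1}$ defines a non-degenerate alternating form $\nu$ on $V$. In particular $\dim V=2f$ for some $f\ge1$.

Let $\theta\in\Irr(Z)$ have inertia group $H$. Put $U=H/Z$ and $c=\codim_VU$. By (a) and the Clifford correspondence, every $\chi\in\Irr(G\mid\theta)$ satisfies
\[
\log_p\chi(1)=\log_p\theta(1)+d(\theta),\qquad\text{where }d(\theta)=c+\tfrac12\rk\beta_\theta .
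\]
The characters $\theta\lambda^t$ all have inertia group $H$. By (b), their forms are $\beta_\theta+t\,\nu|_U$. Since $\rk\nu|_U\ge2f-2c$, Lemma \ref{lem:pencil} gives
\begin{equation}\label{eq:avg}
\frac1p\sum_{t=0}^{p-1}d(\theta\lambda^t)\ge c+\Bigl(1-\frac1p\Bigr)(f-c)\ge\Bigl(1-\frac1p\Bigr)f .
\end{equation}

Give the pair $(\chi,\theta)\in\Irr(G)\times\Irr(Z)$ the mass
\[
\langle\chi_Z,\theta\rangle\,\chi(1)\theta(1)/|G| .
\]
By Frobenius reciprocity, the two marginals are the Plancherel measures of $G$ and $Z$. Therefore $h(G)-h(Z)$ is the Plancherel mean of $d(\theta)$ over $\Irr(Z)$. Multiplication by $\lambda^t$ permutes $\Irr(Z)$ and preserves degrees. So this mean equals the mean of the left-hand side of \eqref{eq:avg}, and the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{C}}

We use induction on $|G|$. If $G$ is abelian, take $F=0$. Otherwise choose $Z$ and $f$ as in Proposition \ref{prop:step}. By induction, $Z$ has an abelian subgroup of index $p^{2F'}$ with $F'\le\frac p{p-1}h(Z)$. Its index in $G$ is $p^{2F}$, where
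\[
F=F'+f\le\frac p{p-1}\,h(G). \qquad\qed
\]

\subsection{Proof of Corollary \ref{D}}

Theorem \ref{A}(1) gives the lower bound for $\kappa_p$, and it shows that $f_p(e)>2e$ for all large $e$. The upper bound follows from Theorem \ref{C}, since $\bar b(G)\le b(G)$.

Suppose that $e\le p-2$ and $b(G)\le p^e$. The integer $F$ in Theorem \ref{C} is at most $e+e/(p-1)$, which is less than $e+1$. Hence $f_p(e)\le2e$. Both $\ai$ and $b$ are multiplicative in direct products, so the direct product of $e$ copies of $G_T$ shows that equality holds. \qed

\begin{rem}
By Theorem \ref{B}, the optimal exponent for the class $\cN_p$ is the supremum of $2\iota(B)/\bar\rho(B)$ over all non-zero alternating maps $B$. We know no map for which this ratio is larger than it is for $T$. Whether $\kappa_p=2p^3/(p^3-1)$ remains open.
\end{rem}

\end{document}
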